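\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\epsilon}

\title{An elementary proof of the invariant cylinder theorem\\
for a singularly perturbed hysteresis model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a smooth model of hysteresis, due to Bonet, Seara, Fossas and
Jeffrey, which has two independent small parameters. Kristiansen used three
successive blowups to show that, under stable sliding, the model has an
invariant cylinder along which orbits drift according to Filippov's
vector-field. We give a short proof of this theorem, with the same hypotheses
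and the same error terms, for any fixed number of derivatives. The main step
takes the argument of the switching function as independent variable. The
singular term is then never differentiated with respect to initial data, and
one differential inequality covers the slow motion, the fold and the start of
the jump. No result from geometric singular perturbation theory is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $z=(x,y)\in\R^{n}\times\R$, and consider the piecewise smooth system given
by $\dot z=Z_+(z)$ for $y>0$ and by $\dot z=Z_-(z)$ for $y<0$, where
$Z_\pm=(X_\pm,Y_\pm)$. If both vector-fields point towards $y=0$, then
Filippov's convention \cite{filippov} continues the motion inside $y=0$ by
\begin{equation}\label{eq:Xsl}
 X_{sl}(x)=\frac{|Y_-|X_++|Y_+|X_-}{|Y_-|+|Y_+|}(x,0).
\end{equation}
To justify such a convention, one replaces the ideal switch by a smooth one
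\cite{sotomayor} or by one with hysteresis. Bonet, Seara, Fossas and Jeffrey
\cite{bonet} combined the two by making the state $p$ of the switch a fast
variable. For $\alpha>0$, the hysteretic case, their model reads
\begin{equation}\label{eq:model}
 \dot x=X(z,p),\qquad \dot y=Y(z,p),\qquad
 \eps\alpha\,\dot p=\phi\Big(\frac{y+\alpha p}{\eps\alpha}\Big)-p
\end{equation}
in the notation of \cite{kristiansen}. Here $0<\eps,\alpha\ll1$, and $Z=(X,Y)$
is smooth with $Z(z,1)=Z_+(z)$ and $Z(z,0)=Z_-(z)$. The dependence on $p$ may
be nonlinear. Our hypotheses are those of \cite[Theorem 3.1]{kristiansen}.

\begin{assumption}\label{a:1}
The function $\phi:\R\to\R$ is smooth, with $\phi'>0$, $\phi(-\infty)=0$ and
$\phi(\infty)=1$.
\end{assumption}

\begin{assumption}\label{a:2}
For some $k\in\mathbb N$ and some smooth functions $\phi_\pm$ on $[0,\infty)$
with $\phi_\pm(0)>0$, we have $1-\phi(s)=s^{-k}\phi_+(1/s)$ and
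$\phi(-s)=s^{-k}\phi_-(1/s)$ for $s>0$.
\end{assumption}

\begin{assumption}\label{a:3}
$\Sigma\subset\R^n$ is a compact domain, and $Y_+(x,0)<0<Y_-(x,0)$ for all
$x\in\Sigma$.
\end{assumption}

The reference \cite{bonet} treats functions $\phi$ that are constant outside a
bounded interval. By confining solutions to a neighborhood of the hysteresis
loop, it shows that they stay close to Filippov's solutions for finite times.
Kristiansen \cite{kristiansen} obtained a finer description under the
assumptions above: there is an invariant cylinder, and the return map on it is
a small step along $X_{sl}$, with an error that is controlled under
differentiation. His proof uses two cylindrical blowups and a spherical one,
studied in seven charts, and it splits half a revolution into eight
transitions. These are handled with Fenichel's theory \cite{fenichel}, center
manifolds, passages near resonant saddles, and the results of \cite{szmolyan}
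on folds and invariant curves.

In this paper we prove the same theorem from Gronwall's inequality, the
implicit function theorem and a contraction argument. Half a revolution is
split into three transitions, of which only the last meets the fold of the
$p$-nullcline. Two observations replace the analysis of that fold. First, the
trivial bound $p<1$ already locates the jump to the required accuracy.
Secondly, if $u=p+y/\alpha$ is the independent variable, then the variational
equation for $y$ is dissipative on both sides of the fold.

Several ingredients are borrowed. The coordinate $u$ is the coordinate $y_2$
of \cite{kristiansen}, and the plan of estimating a half-map and then finding
an invariant graph follows \cite{kristiansen,szmolyan}. Parametrizing orbits
near a fold by the fast variable is a classical device for relaxation
oscillations, see \cite{mishchenko}. The graph is found by Hadamard's graph
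transform, see \cite{hps}. Our contribution is the direct estimate of the
half-map and its derivatives, uniformly in both parameters. The paper
\cite{kristiansen} also contains a separate theorem, under different
hypotheses, on grazing bifurcations. We do not treat that theorem.

\subsection{Overview}
Section~\ref{sec:scaling} introduces the coordinates and the singular cylinder
$\Gamma$. In Section~\ref{sec:main} we state the result,
Theorem~\ref{thm:main}, and deduce it from two lemmas on half a revolution.
These lemmas are proved in Section~\ref{sec:proof}. We conclude in
Section~\ref{sec:disc} with other regularization functions.

\section{Scaling}\label{sec:scaling}

\subsection{The scaled system}
Choose a smooth, compactly supported cutoff $0\le\chi\le1$ that equals $1$ near
$\Sigma\times\{0\}\times[0,1]$, and replace $Z$ by
$\chi Z+(1-\chi)(0,\cos\pi p)$. If the support of $\chi$ is small enough, then
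$Z$ is bounded on $\R^{n+2}$ together with each of its derivatives, and $-Y_+$
and $Y_-$ have positive lower bounds. We work with this extension from now on.

Put
\[
 y=\alpha w,\qquad t=\alpha\tau,\qquad u=p+w,\qquad v=p-w-1,\qquad q=1-p,
 \qquad \psi=1-\phi .
\]
With $(\,)'=d/d\tau$, the model becomes
\begin{equation}\label{eq:scaled}
 x'=\alpha X,\qquad w'=Y,\qquad \eps q'=\psi(u/\eps)-q,
\end{equation}
where $X$ and $Y$ are evaluated at $(x,\alpha w,p)$. Since $\psi\ge0$, the
inequality $q>0$ persists in forward time. The ideal hysteresis loop is the
boundary of the square $-1\le w\le0$, $0\le p\le1$, that is,
\[
 D=\{(u,v):|u|+|v|=1\}.
\]

The reflection
\begin{equation}\label{eq:sym}
 (w,p)\mapsto(-1-w,1-p),\qquad\text{equivalently}\qquad (u,v)\mapsto(-u,-v),
\end{equation}
turns \eqref{eq:scaled} into a system of the same form, with $\phi(s)$ replaced
by $1-\phi(-s)$ and $Z$ by $(X,-Y)(x,-\alpha-y,1-p)$. The new data satisfy the
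same assumptions, uniformly in $\alpha$. It is therefore enough to study
$u\ge0$.

Set
\[
 \eta=\eps^{\frac{k}{k+1}}\in[\eps,\sqrt\eps\,].
\]
Assumption~\ref{a:2} enters only through the following three facts.
\begin{itemize}
\item[(F1)] $\psi(u/\eps)=\Oh(\eta)$ for $u\ge\eta$.
\item[(F2)] On $u\ge\frac18$, the function $u\mapsto\eps^{-1}\psi(u/\eps)$ and
each of its derivatives are bounded uniformly in $\eps$.
\item[(F3)] If $s\ge0$ and $\phi'(s)<\eps$, then $\phi''(s)\le0$ and
$\psi(s)=o(1)$ as $\eps\to0$.
\end{itemize}
The first two follow from $\psi(u/\eps)=(\eps/u)^k\phi_+(\eps/u)$ and
$(\eps/\eta)^k=\eta$. For the third, $\phi'>0$ forces $s\to\infty$ as
$\eps\to0$, and $s^{k+2}\phi''(s)\to-k(k+1)\phi_+(0)<0$.

\subsection{The blowup space}\label{sec:blowup}
We need the blowup space of \cite{kristiansen} only because the theorem refers
to it. For bounded $u$, the first cylindrical blowup in that paper is the
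scaling above. The second introduces polar coordinates
\[
 u=\nu\sin\theta,\qquad \eps=\nu\cos\theta,\qquad
 \nu\ge0,\quad|\theta|\le\tfrac\pi2 .
\]
As $v=2p-u-1$, we may use $(x,v,\nu,\theta,\alpha)$ as coordinates on this
space. The singular cylinder of \cite{kristiansen} is then
\begin{equation}\label{eq:Gamma}
 \Gamma=\{x\in\Sigma,\ \alpha=0,\ \nu\cos\theta=0,\ \nu+|v|=1\}.
\end{equation}
Over each $x$ it consists of six arcs: the four sides of $D$, on which
$\theta=\pm\frac\pi2$, and the two arcs $\nu=0$, $v=\pm1$.

For fixed $\eps,\alpha>0$, put $\ell=u+\theta=u+\arctan(u/\eps)$. Differences
between two points with bounded $u$ satisfy
\[
 |\Delta\ell|=|\Delta u|+|\Delta\theta|,\qquad
 |\Delta\nu|\le|\Delta u|\le|\Delta\nu|+C|\Delta\theta| .
\]
So the distance in the blowup space is equivalent to the Euclidean distance in
$(x,\ell,v)$, uniformly in $\eps$ and $\alpha$. By a \emph{uniformly Lipschitz}
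family of hypersurfaces we mean one covered by a fixed number of overlapping
graphs in these coordinates, with Lipschitz constants independent of $\eps$
and $\alpha$.

\subsection{Notation}
Fix an integer $r\ge1$. The letters $c,C$ denote positive constants that may
depend on $Z$, $\phi$ and $r$, but not on $\eps$, $\alpha$ or the orbit. The
symbol $o(1)$ refers to $(\eps,\alpha)\to(0,0)$, and both parameters are always
taken small enough. A function of the initial data is $\Oh_r(\mu)$ if it and
all its derivatives of order at most $r$ are bounded by $C\mu$. Finally,
\[
 \kappa=\tfrac1{10}\min\{\phi(0),1-\phi(0)\},\qquad
 \Pi^0=\{u=0,\ |p|\le\kappa\}.
\]

\section{Main result in the case of stable sliding}\label{sec:main}

The following is \cite[Theorem 3.1]{kristiansen}, with the number of
derivatives and the rate of convergence made explicit.

\begin{thm}\label{thm:main}
Suppose that Assumptions \ref{a:1}--\ref{a:3} hold, and fix $K>1$ and $r\ge1$.
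There is a $\delta>0$ such that the following holds for all
$0<\eps,\alpha<\delta$.
\begin{enumerate}
\item System \eqref{eq:model} has a $C^r$ cylinder
$\mathcal C_{\eps,\alpha}\cong\Sigma\times S^1$ inside $|y|<K\alpha$. It is
invariant, in the sense that orbits can leave it only through
$x\in\partial\Sigma$.
\item In the blowup space, $\mathcal C_{\eps,\alpha}$ is uniformly Lipschitz,
and its Hausdorff distance from $\Gamma$ is $\Oh(\sqrt\eps+\alpha)$.
\item The set $\mathcal C_{\eps,\alpha}\cap\{y=-\alpha p\}$ consists of two
graphs over $x$, both transverse to the flow. On either of them, the return
map and the return time are
\begin{align*}
 x_+(x)&=x+\alpha\big[|Y_+(x,0)|^{-1}+|Y_-(x,0)|^{-1}\big]X_{sl}(x)
        +\Oh_r\big(\alpha^2+\eps^{\frac k{k+1}}\alpha\big),\\
 T(x)&=\alpha\big[|Y_+(x,0)|^{-1}+|Y_-(x,0)|^{-1}\big]
        +\Oh_r\big(\alpha^2+\eps^{\frac k{k+1}}\alpha\big).
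\end{align*}
In particular, $(x_+(x)-x)/T(x)\to X_{sl}(x)$ as $\eps,\alpha\to0$.
\end{enumerate}
\end{thm}

\subsection{A half-map}
The first lemma describes the map from $\Pi^0$ to the next intersection with
$u=0$. The second describes the surface swept out on the way.

\begin{lemma}\label{lem:half}
The orbit of \eqref{eq:scaled} through $(x_0,p_0)\in\Pi^0$ enters $u>0$
transversally. It first returns to $u=0$, again transversally, at a time
$\tau_*$ and a point $(x_*,p_*)$ with
\begin{gather*}
 \tau_*=\frac{1-p_0}{|Y_+(x_0,0)|}+\Oh_r(\eta+\alpha),\qquad
 0<1-p_*=\Oh_r(\eta),\\
 x_*=x_0+\alpha\big[\tau_*X_+(x_0,0)+\Oh_r(\eta+\alpha)\big].
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:shape}
Let $h:\R^n\to\R$ be a $C^r$ function with $h=\Oh_r(\eta)$. Let $H$ be the
union of the orbit segments in Lemma~\ref{lem:half} with $p_0=h(x_0)$.
\begin{enumerate}
\item On $H$, the point $(u,v)$ is within $\Oh(\sqrt\eps+\alpha)$ of $D$.
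\item $H\cap\{u\le\frac35\}$ consists of two graphs $v=V_\pm(x,u)$ over
$\R^n\times[0,\frac35]$, with $\pm V_\pm>0$, and $H\cap\{|v|\le\frac35\}$ is a
graph $u=U(x,v)$ over $\R^n\times[-\frac35,\frac35]$. All three functions are
$C^r$, with gradients bounded uniformly in $\eps$ and $\alpha$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:proof}.

\subsection{Completing the proof of Theorem \ref{thm:main}}

\subsubsection*{The invariant graph}
Apply Lemma~\ref{lem:half}, with $r+1$ in place of $r$, first to
\eqref{eq:scaled} and then to its reflection \eqref{eq:sym}. This gives a
return map $(f,g):\Pi^0\to\Pi^0$ and a return time $T$, measured in $t$, with
\begin{equation}\label{eq:P}
\begin{aligned}
 f(x,p)&=x+\alpha\Big[(1-p)\frac{X_+}{|Y_+|}+\frac{X_-}{|Y_-|}
          +\Oh_{r+1}(\eta+\alpha)\Big],\qquad g(x,p)=\Oh_{r+1}(\eta),\\
 T(x,p)&=\alpha\Big[\frac{1-p}{|Y_+|}+\frac1{|Y_-|}
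          +\Oh_{r+1}(\eta+\alpha)\Big],
\end{aligned}
\end{equation}
where $X_\pm$ and $Y_\pm$ are evaluated at $(x,0)$.

Let $B$ be the set of functions $h$ on $\R^n$ with $\|h\|_{C^{r+1}}\le\kappa$.
For $h\in B$, the map $x\mapsto f(x,h(x))=x+\Oh_{r+1}(\alpha)$ is a
diffeomorphism of $\R^n$, with an inverse of the same form. Hence
\[
 (\mathcal Th)\big(f(x,h(x))\big)=g(x,h(x))
\]
defines a function $\mathcal Th=\Oh_{r+1}(\eta)$, which lies in $B$. Both $g$
and $\mathcal Th$ have Lipschitz constants $\Oh(\eta)$, so
\[
 |g(x,p)-(\mathcal Th)(f(x,p))|\le C\eta\,|p-h(x)| .
\]
Taking $p=\tilde h(x)$ with $\tilde h\in B$ shows that $\mathcal T$ contracts
the supremum norm. The iterates $\mathcal T^j0$ thus converge uniformly to a
function $h$ with $h(f(x,h(x)))=g(x,h(x))$. By the Arzel\`a--Ascoli theorem,
$h$ is $C^r$ and $h=\Oh_r(\eta)$. The return map takes the graph of $h$ onto
itself.

Now insert $p=h(x)$ into \eqref{eq:P}. By \eqref{eq:Xsl},
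\[
 \frac{X_+}{|Y_+|}+\frac{X_-}{|Y_-|}
 =\Big[\frac1{|Y_+|}+\frac1{|Y_-|}\Big]X_{sl},
\]
and we obtain the formulas in item 3 on this graph. Its image under the
half-map is a graph $p=1-\tilde h(x)$ with $\tilde h=\Oh_r(\eta)$, and there
the same formulas follow by reflection.

\subsubsection*{The cylinder}
Let $\mathcal C$ be the union of all orbits through the graph of $h$. By
construction, $\mathcal C\cap\{u=0\}$ consists of the two graphs just found.
Lemma~\ref{lem:shape} applies to $\mathcal C\cap\{u\ge0\}$ and, after
reflection, to $\mathcal C\cap\{u\le0\}$. The two halves join in a $C^r$ way,
because the flow crosses $u=0$ transversally. With $\rho=\sqrt\eps+\alpha$, we
conclude that $\mathcal C$ is the union of four overlapping graphs
\begin{equation}\label{eq:four}
\begin{aligned}
 v&=V_\pm(x,u)=\pm(1-|u|)+\Oh(\rho),&&|u|\le\tfrac35,\\
 u&=U_\pm(x,v)=\pm(1-|v|)+\Oh(\rho),&&|v|\le\tfrac35,
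\end{aligned}
\end{equation}
with uniformly bounded gradients. Over each $x$ these form one simple closed
curve, so $\mathcal C\cong\R^n\times S^1$.

On $\mathcal C$, the numbers $-w$ and $p$ are within $\Oh(\rho)$ of $[0,1]$.
Hence $|y|<K\alpha$, and $\chi=1$ on the part of $\mathcal C$ over a
neighborhood of $\Sigma$. This proves item 1 for
$\mathcal C_{\eps,\alpha}=\mathcal C\cap\{x\in\Sigma\}$.

It remains to read \eqref{eq:four} in the blowup space. Since $d\ell/du\ge1$,
the functions $V_\pm$ are uniformly Lipschitz in $(x,\ell)$. On the graphs of
$U_\pm$ we have $|u|\ge\frac13$, so $d\ell/du\le2$, and $\ell$ is a uniformly
Lipschitz function of $(x,v)$. Thus $\mathcal C_{\eps,\alpha}$ is uniformly
Lipschitz.

Where $|u|\ge\sqrt\eps$, we have $\nu=|u|+\Oh(\eps)$ and
$\theta=\pm\frac\pi2+\Oh(\sqrt\eps)$. This part of \eqref{eq:four} is therefore
at Hausdorff distance $\Oh(\rho)$ from the four arcs of \eqref{eq:Gamma} with
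$\theta=\pm\frac\pi2$. Where $|u|\le\sqrt\eps$, we have $\nu=\Oh(\sqrt\eps)$
and $V_\pm=\pm1+\Oh(\rho)$, while $\theta$ takes every value with
$|\theta|\le\frac\pi2-\sqrt\eps$. This part is at Hausdorff distance
$\Oh(\rho)$ from the other two arcs. Item 2 follows. \qed

\section{Proof of Lemmas \ref{lem:half} and \ref{lem:shape}}\label{sec:proof}

Fix $a\in[\frac13,\frac23]$. We follow the orbit from $\Pi^0$ up to
$\Pi^1:u=a$, then through a maximum of $u$ to $\Pi^2:u=a$, and finally down to
$\Pi^3:u=0$. Write $b=|Y_+(x_0,0)|\in[c,C]$. On each of the three pieces we
shall show that
\begin{equation}\label{eq:follow}
 x=x_0+\alpha\big[\tau X_+(x_0,0)+\Oh_r(\eta+\alpha)\big],\qquad
 w=-p_0-\tau b+\Oh_r(\eta+\alpha),
\end{equation}
with $\tau=\Oh_r(1)$. Derivatives are taken at a fixed value of the independent
variable used on that piece.

\subsection{The transition $\Pi^0\to\Pi^1$}\label{sec:one}
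With $u$ as independent variable, \eqref{eq:scaled} reads
\[
 \frac{d}{du}(x,w,\tau)
 =\frac{\eps\,(\alpha X,\,Y,\,1)}{\phi(u/\eps)-u+w+\eps Y}.
\]
We have $\phi(u/\eps)-u\ge5\kappa$ on $[0,a]$. Indeed, $\phi(u/\eps)\ge\phi(0)$
for $u\le\phi(0)/2$, and $\phi(u/\eps)=1-o(1)$ for larger $u$. So the
denominator is at least $2\kappa$ while $|w|\le2\kappa$. The right hand side
and its derivatives with respect to $(x,w)$ are then $\Oh(\eps)$, and
$\Oh(\eps\alpha)$ in the $x$-component. Consequently
\begin{equation}\label{eq:one}
 x=x_0+\Oh_r(\eps\alpha),\qquad w=-p_0+\Oh_r(\eps),\qquad\tau=\Oh_r(\eps)
\end{equation}
for $0\le u\le a$, which implies \eqref{eq:follow}. We denote the values on
$\Pi^1$ by the subscript $1$. Note that $q_1=1-a-p_0+\Oh_r(\eps)\ge c$.

\subsection{The transition $\Pi^1\to\Pi^2$}\label{sec:two}
Let $R(u)$ be $\eps^{-1}\psi(u/\eps)$, multiplied by a fixed cutoff that is $0$
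for $u\le\frac18$ and $1$ for $u\ge\frac14$. By (F2), $R$ and each of its
derivatives are uniformly bounded. We solve \eqref{eq:scaled} with the last
equation replaced by $q'=-q/\eps+R(u)$, and check afterwards that
$u\ge\frac14$.

Write $\tau=\tau_1+\lambda s$ with $0\le s\le1$. The duration $\lambda$ ranges
over a fixed compact interval in $(0,\infty)$ that contains a neighborhood of
the closure of the range of $(1-a-p_0)/b$. For now, $\lambda$ counts as one of
the initial data. With $E(s)=e^{-\lambda s/\eps}$ and $u=1-q+w$, we have
\begin{equation}\label{eq:volterra}
\begin{aligned}
 (x,w)(s)&=(x_1,w_1)+\lambda\int_0^s(\alpha X,Y)\,d\sigma,\\
 q(s)&=q_1E(s)+\lambda\int_0^sE(s-\sigma)R(u(\sigma))\,d\sigma .
\end{aligned}
\end{equation}
Here $E(s)=\Oh_r(e^{-cs/\eps})$, so the kernels and their $\lambda$-derivatives
are bounded. Let $N_j(s)$ be the size of the derivatives of $(x,w,q)$ of order
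$j$ with respect to $(x_0,p_0,\lambda)$. If $N_1,\dots,N_{j-1}$ are bounded,
then differentiating \eqref{eq:volterra} gives $N_j(s)\le C+C\int_0^sN_j$. By
Gronwall's inequality and induction, $N_1,\dots,N_r$ are bounded. Returning to
\eqref{eq:volterra} with this information, we find
\begin{equation}\label{eq:q}
 x=x_0+\Oh_r(\alpha),\qquad q=q_1E(s)+\Oh_r(\eps).
\end{equation}
Hence $Z=Z_+(x_0,0)+\Oh_r(\alpha+\eps+e^{-cs/\eps})$, and integration yields
\eqref{eq:follow}. In particular,
\begin{equation}\label{eq:u}
 u=1-p_0-\lambda sb-q_1E(s)+\Oh_r(\eta+\alpha).
\end{equation}

At $s=1$, the term $q_1E$ is $\Oh_r(\eps)$. By the implicit function theorem,
the equation $u|_{s=1}=a$ has a solution
$\lambda=(1-a-p_0)/b+\Oh_r(\eta+\alpha)$, and this defines the point of arrival
on $\Pi^2$. There \eqref{eq:follow} holds as a function of $(x_0,p_0)$, and
\begin{equation}\label{eq:entry}
 q=\Oh_r(\eps),\qquad u'=\partial_\lambda u=-b+o(1).
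\end{equation}
The explicit part of \eqref{eq:u} is concave in $s$ and equals $a+o(1)$ at both
ends. So $u\ge a-o(1)\ge\frac14$ throughout, and the cutoff had no effect.

\subsection{The transition $\Pi^2\to\Pi^3$}\label{sec:three}
This piece contains the fold. Let $m=-u'$. By \eqref{eq:scaled},
\begin{equation}\label{eq:m}
 \eps m=\psi(u/\eps)-q-\eps Y,\qquad q=1+w-u>0 .
\end{equation}
Since $p'=-m-Y$, we have $Y'=\Oh(1+|m|)$, and differentiation gives
\begin{equation}\label{eq:mprime}
 \eps m'=-Fm-Y+\Oh(\eps+\eps|m|),\qquad F=1-\eps^{-1}\phi'(u/\eps)\le1 .
\end{equation}

\subsubsection*{Bounds along an orbit}
Consider the maximal time interval, starting on $\Pi^2$, on which $u>0$, $m>0$
and $Y<0$. On it, both $u$ and $w$ decrease. While $u\ge\eta$, \eqref{eq:m} and
(F1) show that the positive numbers $q$ and $\eps m$ have a sum of size
$\Oh(\eta)$. So $1+w=u+q=\Oh(\eta)$ when $u=\eta$, and afterwards
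$0<q<1+w=\Oh(\eta)$. Thus $q=\Oh(\eta)$ on the whole interval, and
$w'=Y\le-c$. As $w>-1$, the interval has bounded length. To summarize,
\begin{equation}\label{eq:apriori}
\begin{gathered}
 q=\Oh(\eta),\qquad Y=-b+o(1),\qquad \eps m=\Oh(1),\\
 \eps m=\Oh(\eta)\ \text{ for }u\ge\eta,\qquad
 \text{the time spent in $u\le\eta$ is }\Oh(\eta).
\end{gathered}
\end{equation}

Next we claim that
\begin{equation}\label{eq:barrier}
 m\ge\tfrac12b,\qquad Fm\le\tfrac32b .
\end{equation}
Both inequalities hold strictly on $\Pi^2$, by \eqref{eq:entry}. If
$m=\frac12b$, then \eqref{eq:mprime} gives $\eps m'\ge\frac12b-o(1)>0$. If
$Fm=\frac32b$, then $F>0$, so $\phi'(u/\eps)<\eps$ and (F3) applies. It gives
$F'=\eps^{-2}\phi''(u/\eps)\,m\le0$ and, by \eqref{eq:m}, $\eps m=o(1)$. Then
$\eps m'=-\frac12b+o(1)<0$ by \eqref{eq:mprime}, and so $(Fm)'<0$. Neither
bound can be crossed, which proves the claim.

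The interval can therefore end only at $u=0$, and the orbit arrives there
transversally. Moreover, \eqref{eq:mprime}--\eqref{eq:barrier} give the key
inequality
\begin{equation}\label{eq:key}
 Y-\eps m'=2Y+Fm+\Oh(\eps+\eps m)\le-\tfrac13b+C\eps m .
\end{equation}

\subsubsection*{Bounds on the derivatives}
We now regard $x$, $w$ and $\tau$ as functions of $u\in[0,a]$ and $(x_0,p_0)$:
\begin{equation}\label{eq:du}
 \frac d{du}(x,w,\tau)=-\frac{(\alpha X,\,Y,\,1)}m .
\end{equation}
A prime still means differentiation along the orbit, that is, $-m\,d/du$. Let
$\partial$ be a partial derivative with respect to $(x_0,p_0)$, at fixed $u$,
of order $1\le j\le r$. The singular term in \eqref{eq:m} depends on $u$ alone,
so
\begin{equation}\label{eq:dm}
 \partial m=-\eps^{-1}\partial w-\partial Y .
\end{equation}
We prove by induction on $j$ that
\begin{equation}\label{eq:ind}
 \partial x=\Oh(1),\qquad\partial w=\Oh(\eps m),\qquad\partial m=\Oh(m).
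\end{equation}

Assume this for all lower positive orders, and put
\[
 \xi=\partial x,\qquad\omega=\frac{\partial w}{\eps m},\qquad
 N=1+|\xi|+\eps m|\omega| .
\]
The derivatives of $X$ and $Y$ of lower order are bounded, and
$\partial X,\partial Y=\Oh(N)$. By \eqref{eq:dm} and $m\ge b/2$, we have
$\partial m/m=-\omega+\Oh(N)$. Apply $\partial$ to \eqref{eq:du}. In the
quotient rule, every term without a derivative of order $j$ is a product of
bounded factors, by \eqref{eq:ind}. Hence
\begin{equation}\label{eq:var}
 \xi'=\alpha m\,\partial(X/m)=\alpha\big(X\omega+\Oh(N)\big),\qquad
 (\eps m\omega)'=m\,\partial(Y/m)=Y\omega+\Oh(N).
\end{equation}
The second equation says that $\eps m\omega'=(Y-\eps m')\omega+\Oh(N)$. With
\eqref{eq:key} we obtain, for the right derivatives,
\[
 |\omega|'\le\frac{-\frac13b|\omega|+C(1+|\xi|)}{\eps m}+C|\omega|,\qquad
 |\xi|'\le C\alpha(1+|\xi|+|\omega|).
\]
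Choose a constant $L\ge3C/b$ and let $M=\max\{|\omega|,\,L(1+|\xi|)\}$. The
fraction above is nonpositive whenever $M=|\omega|$. So in all cases $M'\le CM$,
with a new constant $C$. On $\Pi^2$ we have $\partial w=\partial q=\Oh(\eps)$ by
\eqref{eq:entry}, and thus $M=\Oh(1)$. The time interval is bounded, so $M$
stays bounded. Together with \eqref{eq:dm}, this proves \eqref{eq:ind}.

\subsection{Completing the proof of Lemma \ref{lem:half}}
On the last piece, \eqref{eq:var} now gives $(\partial x)'=\Oh(\alpha)$ and
$(\partial w)'=\Oh(1)$. For $u\ge\eta$ we have
$\partial w=\Oh(\eps m)=\Oh(\eta)$, and the remaining time is $\Oh(\eta)$, both
by \eqref{eq:apriori}. Since $\partial q=\partial w$, it follows that
\[
 x=x_0+\Oh_r(\alpha),\qquad q=\Oh_r(\eta),\qquad m^{-1}=\Oh_r(1)
\]
for all $u\in[0,a]$, the last estimate by \eqref{eq:barrier} and
\eqref{eq:ind}. Thus $Z=Z_+(x_0,0)+\Oh_r(\eta+\alpha)$, and integrating
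\eqref{eq:du} extends \eqref{eq:follow} to this piece. At $u=0$ we have
$0<1-p_*=q=\Oh_r(\eta)$ and $w=-1+\Oh_r(\eta)$. The second equation in
\eqref{eq:follow} then gives $\tau_*$, and the first gives $x_*$. \qed

\subsection{Completing the proof of Lemma \ref{lem:shape}}
Let $p_0=h(x_0)=\Oh_r(\eta)$ and $\rho=\sqrt\eps+\alpha$. On $H$ we have
$u\ge0$, $q>0$, and $w\le C\rho$ by \eqref{eq:follow}. Up to the time
$\tau_1+\sqrt\eps$, \eqref{eq:follow} gives $w=\Oh(\rho)$. After that time,
\eqref{eq:q} and \eqref{eq:apriori} give $q=\Oh(\rho)$. This proves item 1.

For item 2, suppose that one of the coordinates $u,v$, call it $\sigma$, is
strictly monotone along a piece of each orbit and covers a fixed interval
there. Suppose also that, as functions of $(x_0,\sigma)$,
\begin{equation}\label{eq:graph}
 \partial_{x_0}x=I+\Oh(\alpha),\qquad \partial_{x_0}(u,v)=\Oh(1),\qquad
 \partial_\sigma(x,u,v)=\Oh(1).
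\end{equation}
Then $x_0\mapsto x$ is a diffeomorphism of $\R^n$ for each $\sigma$, and these
pieces form a $C^r$ graph over $(x,\sigma)$ with bounded gradient.

First take $a=\frac23$ and $\sigma=u$. The set $H\cap\{u\le\frac35\}$ lies on
the first and third pieces. There $|u'|\ge c$, and \eqref{eq:graph} follows
from \eqref{eq:follow}. This gives $V_-$ and $V_+$.

Next take $a=\frac13$ and $\sigma=v$. By item 1, the set
$H\cap\{|v|\le\frac35\}$ lies on the second piece, along which $v$ goes from
$-\frac23+o(1)$ to $\frac23+o(1)$. On this piece,
\[
 p'=q/\eps-R(u),\qquad \eps p''=-p'-\eps\frac{dR}{du}\,(p'+Y).
\]
Initially $p'>0$. If $p'=-L\eps$ with $L$ a large constant, then $p''>0$. Hence
$p'\ge-L\eps$ throughout. Choose a constant $\bar q>0$ such that $Y\le-c$ for
$0\le q\le\bar q$. For $q\ge\bar q$ we have instead $p'\ge\bar q/\eps-C$. In
both cases,
\[
 v'=p'-Y\ge c\,(1+|p'|).
\]
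So $\partial_v(x,u,v)$ is bounded, and $\partial_vx=\Oh(\alpha)$. At fixed
$(\lambda,s)$, the first two bounds in \eqref{eq:graph} hold by
\eqref{eq:follow} and \eqref{eq:q}. Passing to fixed $v$ changes the
$x_0$-derivatives by a bounded multiple of $\partial_v(x,u,v)$, which preserves
these bounds. This gives $U$. \qed

\section{Discussion}\label{sec:disc}

The argument never locates the fold and uses no normal form for it. In return,
it gives less local information than the blowup analysis of
\cite{kristiansen}. For example, we obtain a contraction towards the cylinder
by a factor $\Oh(\eta)$ per revolution, which suffices for
Theorem~\ref{thm:main}, whereas \cite{kristiansen} gives an exponentially small
factor. The proof also relies on $Y_\pm\ne0$, so it does not apply at grazing.

On the other hand, little was required of $\phi$. We used that it is smooth
and nondecreasing with values in $[0,1]$ and $0<\phi(0)<1$, and that (F1)--(F3)
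hold for $\phi(s)$ and $1-\phi(-s)$ with some $\eta\in[\eps,\sqrt\eps\,]$.
Under these conditions, Theorem~\ref{thm:main} holds with the remainder
$\Oh_r(\alpha^2+\eta\alpha)$. For $\phi(s)=\frac12(1+\tanh s)$ one can take
$\eta=\eps\log(1/\eps)$. One can take $\eta=\eps$ for a smooth
Sotomayor--Teixeira function, with $\phi=0$ on $(-\infty,-1]$, $\phi=1$ on
$[1,\infty)$ and $\phi'>0$ in between, provided that it is convex near $-1$ and
concave near $1$. An extension to functions of this type was anticipated in
\cite{kristiansen}.

\end{document}
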